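# Bistability thresholds of delay-coupled excitable neural systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two delay-coupled excitable FitzHugh-Nagumo systems have a stable antiphase limit cycle that coexists with the stable fixed point. For a small timescale ratio $\epsilon$ we obtain the thresholds in the delay $\tau$ and the coupling strength $C$ in closed form. For any $\epsilon$ and strong coupling we prove that the cycle is born in a saddle-node bifurcation at $\tau_c\sim L_*\epsilon/\sqrt{8C}$, with an explicit constant $L_*$, and that bistability holds for every larger delay.

## 1. Introduction

A neural network can sustain a rhythm although each of its parts, taken alone, would remain at rest. One cause is the finite speed of signals: a spike that returns after the refractory phase can excite its sender again. The smallest network with this property consists of two excitable units [1,2] with delayed mutual coupling.

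For this motif, Dahlem, Hiller, Panchuk and Schöll [3] showed that the fixed point is always stable. They found numerically that an antiphase oscillation coexists with it for large enough $\tau$ and $C$, and attributed its onset to a saddle-node bifurcation of limit cycles. Later work estimated the firing time and the period [4], treated unequal delays [5], and compared an asymptotic construction with circuit experiments [6]. A general theory of pulses in delay systems describes their Floquet spectrum, assuming that an advanced profile equation has a connecting orbit [7]. Exact solutions are known for theta neurons with impulsive coupling [8]. Existence and stability proofs are available for FitzHugh-Nagumo pulses on lattices [9]. For the model of Ref. [3], we know of no proof that the cycle exists, is stable, or arises in a saddle-node bifurcation.

In this paper we give these proofs and locate the thresholds. Theorem 1 determines the exact region of the $(\tau,C)$ plane in which regular spiking occurs as $\epsilon\to0$, with stability uniformly for arbitrarily large $\tau$ and $C$. Theorem 2 establishes the saddle-node bifurcation for strong coupling without any separation of timescales. It also limits that scenario: if $C$ is large but $C\epsilon^2$ is small, the same fold creates two unstable cycles.

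## 2. Model

The equations of Ref. [3] are
$$\epsilon\dot x_i=f(x_i)-y_i+C[x_j(t-\tau)-x_i(t)],\qquad \dot y_i=x_i+a,\tag{1}$$
with $\{i,j\}=\{1,2\}$ and $f(x)=x-x^3/3$. Throughout, $1<a<\sqrt3$, which includes the values $1.05$ and $1.3$ used there. For $|y|<2/3$ let $x_-(y)<x_0(y)<x_+(y)$ be the roots of $f(x)=y$. The fixed point is $x_i=-a$, $y_i=-m_*$, where $m_*=f(a)>0$. Fix $b\in(1,a)$ and $\bar m\in(m_*,f(b))$.

We rescale by
$$\eta=\frac{\epsilon}{\sqrt{2C}},\qquad h=\sqrt{2/C},\qquad s=t/\eta,\qquad \ell=\tau/\eta .$$
An antiphase cycle has $(x_1,y_1)=(X,Y)(s)$ and $(x_2,y_2)=(X,Y)(s+L/2)$, with period $L=2(\ell+d)$. As in Ref. [7], its profile solves an advanced equation:
$$AX+f(X)=Y,\qquad Y'=\eta(X+a),\qquad Aw=C(Sw-w-hw'),\tag{2}$$
where $Sw(s)=w(s+d)$. Put $c=C(d-h)$. As $C\to\infty$ at fixed $c$, $A$ tends to $\partial_s^2+c\,\partial_s$, which defines $A$ for $C=\infty$.

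The symbol of $A$ is $\hat A(\omega)=C(e^{i\omega d}-1-ih\omega)$. It satisfies
$$|1-\hat A|\ge|1+C+iCh\omega|-C\ge k\,\frac{1+\omega^2}{1+h|\omega|}.\tag{3}$$
Here and below, $k$ and $K$ are positive constants that may change from line to line. We take $d\ge0$, $C\ge k$ and, unless stated otherwise, $|c|\le K$. We pass to subsequences without comment. Four properties of $A$ will be used.

**(M1)** *If $w$ is bounded and $Aw\ge kw$ wherever $w>0$, then $w\le0$.* Indeed, $A$ applied to a function is nonpositive at a global maximum. Use this for $w-\theta\sqrt{1+s^2}$ and let $\theta\to0$.

**(M2)** *Let $d>0$ or $C=\infty$. If $w\ge0$, $Aw\le Kw$, and $w$ has a zero, then $w\equiv0$.* For $C=\infty$ this is the strong maximum principle. Otherwise $Chw'\ge CSw-(C+K)w$, so a zero spreads to all earlier points and then forward in steps of $d$.

**(M3)** *Let $\nu\ge0$ and $|1-\mu/C|\le1$, the latter meaning $\operatorname{Re}\mu\ge0$ if $C=\infty$. If $Ap-\mu Sp-\nu p=Vp$ with $V$ real, then $A|p|\ge(V+\nu)|p|$ wherever $p\ne0$.* This is Kato's inequality, obtained by multiplying by $\bar p/|p|$ and taking real parts. If $p$ has no zeros and equality holds everywhere, $p$ has constant phase.

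**(M4)** *For a small $k_0>0$, functions with $|w|+|Aw|\le Ke^{k_0|s|}$ are locally equicontinuous, uniformly in $A$.* The operator $A$ generates a Poisson or Brownian motion with drift. Hence $(1-A)^{-1}$ is convolution with a probability measure, whose exponential moments of order $2k_0$ are uniformly bounded. By (3) these measures have densities that are precompact in $L^2_{\rm loc}$, and therefore in $L^1(e^{k_0|s|}ds)$.

In particular, uniformly bounded solutions of (2) are precompact in $C^1_{\rm loc}$. To see this, apply (M4) to $X'/(1+\|X'\|_\infty)$. Since $X$ is bounded, equicontinuity forces $\|X'\|_\infty\le K$.

## 3. Linear Stability Analysis

The characteristic equation of the fixed point is
$$\epsilon\lambda+\lambda^{-1}+a^2-1+C(1\mp e^{-\lambda\tau})=0 .$$
The left side has positive real part for $\operatorname{Re}\lambda\ge0$, so the fixed point is stable [3]. Any stable cycle therefore gives bistability.

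For an antiphase cycle, let $\Pi$ be the linearized evolution over half a period, followed by exchange of the two units. The monodromy operator is $\Pi^2$. We call the cycle *stable* if the only eigenvalue of $\Pi$ with $|\rho|\ge1$ is an algebraically simple $\rho=1$. This implies exponential orbital stability in the full system (1) [10].

An eigenfunction has $p_2(s)=\rho^{-1}p_1(s+L/2)$. With $\mu=C(1-1/\rho)$, its components $(p,q)$ in the first unit obey
$$Ap+f'(X)p-q=\mu Sp,\qquad q'=\eta p,\qquad (p,q)(s+L)=\rho^2(p,q)(s).\tag{4}$$
Subtracting a multiple of the trivial solution $(X',Y')$ gives
$$\begin{gathered}Ap+f'(X)p-q=\mu Sp+\gamma SX',\qquad q'=\eta p,\\ (p,q)(s+L)=\rho^2(p,q)(s)+\vartheta\gamma\,(X',Y')(s),\end{gathered}\tag{5}$$
where $\gamma$ is $\mu$ times that multiple and $\vartheta=\rho(\rho+1)/C$.

Equation (5) with $\rho=1$ and $\mu=0$ covers two further problems. A generalized eigenfunction over $(X',Y')$ solves it with $\gamma=C$ and $\vartheta=2/C$. A first variation of the profile, with variations $\dot d$ and $\dot L$ of the parameters, solves it with $\gamma=-C\dot d$ and $\vartheta\gamma=-\dot L$.

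Alternatively, substituting $(p,q)=e^{\lambda s}(P,Q)$ in (4) gives
$$AP-\tilde\mu SP-\nu P+f'(X)P=Q,\qquad Q'+\lambda Q=\eta P,\tag{6}$$
with $\tilde\mu=C(1-e^{\lambda d}/\rho)$ and $\nu=Ch\lambda$. For $|\rho|\ge1$ we choose $\lambda=2L^{-1}\ln|\rho|$. Then $P$ and $Q$ are periodic up to a phase factor, and $|1-\tilde\mu/C|=e^{-\lambda\ell}\le1$.

**Lemma 1.** *Consider bounded profiles with $\eta\to0$ and $\ell\ge k$. Suppose that $L$ is bounded, or that $L\to\infty$ and $\{|X|<b\}$ has bounded measure per period. For eigenvalues with $|\rho|\ge1$, the numbers $\tilde\mu$ are bounded and*
$$C(1-e^{-\lambda\ell})+\nu\le1.\tag{7}$$

*Proof.* In Fourier series, (6) reads $D\hat P=\widehat{f'(X)P}$, where
$$D(\omega)=\nu+\tilde\mu e^{i\omega d}-\hat A(\omega)+\frac{\eta}{\lambda+i\omega}.$$
If $\lambda=\omega=0$, that mode of $P$ vanishes. We have $\operatorname{Re}D\ge C(1-e^{-\lambda\ell})+\nu$ and $f'\le1$. Pairing with $P$ gives (7), and also $\int f'(X)|P|^2\ge0$ over a period.

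Suppose $|\tilde\mu|\to\infty$. Then $C\to\infty$, since $|\tilde\mu|\le2C$. We have $|D|\ge2\omega^2/(2+h|\omega|)-\eta/|\omega|$, and $|D|\ge|\tilde\mu|-K$ on compact sets of $\omega\neq0$. So $|D/\omega|\to\infty$ uniformly outside any neighbourhood of $0$. Hence $\|P'\|_2=o(\|P\|_2)$, and the oscillation of $|P|^2$ is $o(\|P\|_2^2)$.

If $L$ is bounded, this makes $\int f'(X)|P|^2$ negative, because $X$ has mean $-a$ and so $f'(X)$ has mean at most $1-a^2$. If $L\to\infty$, then $\sup|P|^2=o(\|P\|_2^2)$, and the integral is again negative. Both cases are contradictions. ∎

## 4. Delay-induced oscillations

For $0\le m<m_*$ put $\xi=x_+(-m)$ and $\zeta=x_+(m)$, so that $\xi^2-\xi\zeta+\zeta^2=3$. Consider a loop that jumps from $-\zeta$ to $\xi$, follows the nullcline to $\zeta$, jumps to $-\xi$, and returns along the nullcline. Its duration is
$$\Theta(m)=\int_\zeta^\xi\Big(\frac{x^2-1}{x+a}+\frac{x^2-1}{x-a}\Big)dx=\xi^2-\zeta^2+(a^2-1)\ln\frac{\xi^2-a^2}{\zeta^2-a^2}.\tag{8}$$
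This increases from $\Theta(0)=0$ to $\Theta(m_*)=\infty$. Define
$$C_*=\tfrac1{16}\big(\sqrt3\,a-\sqrt{4-a^2}\big)^2 .$$
For $C_*<C<1/4$, let $2\tau_*(C)$ be the right side of (8) at
$$\xi=2\sqrt{1-C},\qquad \zeta=\sqrt{1-C}+\sqrt{3C}.$$
For $C\ge1/4$, let $\tau_*(C)=0$. If $\Theta(m)=2\tau>0$, then by construction
$$C>C_*\ \text{ and }\ \tau>\tau_*(C)\quad\Longleftrightarrow\quad C>1-x_+(-m)^2/4.\tag{9}$$

**Theorem 1.** *Let $C_0>C_*$ and $\tau_0>\tau_*(C_0)$. There is $\eta_0>0$ such that (1) has a stable antiphase cycle whenever*
$$C\ge C_0,\qquad\tau\ge\tau_0,\qquad0<\epsilon\le\eta_0\sqrt C .$$
*Its period is $2(\tau+\delta)$ with $0<\delta\le K\epsilon/C$. As $\epsilon/\sqrt C\to0$ it tends to the loop with $\Theta(m)=2\tau$.*

*Conversely, fix $C,\tau>0$ with $C\le C_*$ or $\tau\le\tau_*(C)$. Then no regular cycle exists for small $\epsilon$.*

Regular cycles are defined after Lemma 2. They have one spike per period and fast jumps.

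For $a=1.3$ one finds $C_*\approx0.033$. The first term of the integral (8) gives spike durations $0.38$ for $\tau=3$ and $0.19$ for $\tau=0.8$. The rise and firing times reported in Ref. [3] for $\epsilon=0.01$ add up to $0.398$ and $0.198$.

### The fast jumps

A *front* at level $y\in[-\bar m,\bar m]$ is a solution of $A\varphi+f(\varphi)=y$ with $\varphi(\pm\infty)=x_\pm(y)$. For finite $C$ it has $d>0$, since a scalar autonomous equation cannot cross its equilibrium $x_0$. Fronts are travelling waves of a one-way lattice. Part (d) below is their propagation failure threshold in the sense of Keener [11]. The proof adapts known arguments for bistable waves [12,13], and we include it because we need uniformity up to $C=\infty$.

**Lemma 2.** *Let $\varphi$ be a front.*

*(a) $\varphi'>0$, and all fronts of a given $A$ have the same level.*

*(b) For $\mu,\nu$ as in (M3), a bounded solution of $Ap-\mu Sp-\nu p+f'(\varphi)p=0$ is a multiple of $\varphi'$. It vanishes if $\mu\ne0$.*

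*(c) There is $\kappa>0$ such that $Ap+f'(\varphi)p=q+\gamma S\varphi'$, with constants $q$ and $\gamma$, has a bounded solution only if $q=-\kappa\gamma$.*

*(d) $C>1-x_+(y)^2/4$. Over any compact set of pairs $(C,y)\in(0,\infty]\times[-\bar m,\bar m]$ satisfying this inequality, all fronts have uniformly bounded $c$, and $\varphi'\ge k$ where $|\varphi|\le b$.*

*Proof.* (a) Let $\tilde\varphi$ be a front at a level $\tilde y\ge y$, and put $w=\tilde\varphi-\varphi(\cdot+\theta)$. Outside the bounded set $\{\varphi(\cdot+\theta)<b,\ \tilde\varphi>-b\}$ we have $Aw\ge(b^2-1)w$ wherever $w>0$. By (M1), $w\le0$ everywhere if $w\le0$ on that set, which is empty for large $\theta$. Decrease $\theta$ as long as $w\le0$. At the last value $w$ has a zero, so $w\equiv0$ by (M2) and $\tilde y=y$. Taking $\tilde\varphi=\varphi$ gives $\varphi'\ge0$, and (M2) gives $\varphi'>0$.

(b), (c) In (b) let $v=|p|$. In (c) first let $q,\gamma\ge0$ and let $v=p$ be real. Then $Av+f'(\varphi)v\ge0$, in case (b) wherever $v\neq0$, which suffices. Let $\theta$ be the maximum of $v/\varphi'$ on $\{|\varphi|\le b\}$. By (M1), $v\le\theta\varphi'$, and by (M2), $v=\theta\varphi'$. The equality case of (M3) now gives (b). In (c) we get $q=\gamma=0$. So the solvable real pairs $(q,\gamma)$ form a subspace meeting the closed positive quadrant only at $0$. This proves (c) for real pairs, and hence for complex ones.

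(d) For finite $C$,
$$Ch\varphi'<f(\varphi)-y+C(x_+-\varphi)=(x_+-\varphi)\Big[C-1+\tfrac14x_+^2+\tfrac13\big(\varphi+\tfrac12x_+\big)^2\Big].$$
Evaluating at $\varphi=-x_+/2$ gives the inequality.

When it holds, we can choose $\bar x<x_+$ with $f(x)-y+C(\bar x-x)\ge k$ on $[x_-,\bar x]$. During the time $d$ before $\varphi$ reaches $\bar x$ we have $Ch\varphi'\ge k$. This bounds $d$, and hence $c$, while $C$ is bounded.

For large $C$, take an increasing tanh profile $\psi$ from $-3$ to $b$. Taylor's formula gives $|A\psi-c\psi'|\le K\psi'$ for $d\le2h$, and $f(\psi)>y$ near both ends. Thus $A\psi+f(\psi)>y$ for some fixed $c=c_1$ and all large $C$. Since $A\psi$ increases with $d$, this also holds for $c\ge c_1$. A translate of $\psi$ touches $\varphi$ from below, and at the contact point $A\varphi\ge A\psi$. Hence $c<c_1$. A profile from $-b$ to $3$, touching from above, bounds $c$ from below.

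Suppose the time to pass from $-b$ to $b$ were unbounded. Limits of translates would give monotone connections $x_-\to x_0$ and $x_0\to x_+$ for the same $A$. Integrating the equation along a connection gives $c[\varphi]_{-\infty}^{\infty}=\int(y-f(\varphi))\,ds$. This makes $c$ positive for the first and negative for the second, which is impossible. So limits of centred fronts are fronts, and (a) gives the bound on $\varphi'$. ∎

### Existence and stability

Put $\Lambda=\min(L,1/\eta)$. Given constants $c_0,\sigma>0$, a periodic solution of (2) is *regular* if:

- $d\ge0$, $|c|\le c_0$ and $|Y|\le\bar m$;
- $|X'|\ge\sigma$ wherever $|X|<b$;
- $X$ has exactly two zeros per period, and successive zeros are at least $\sqrt\Lambda$ apart.

Evaluating (2) at the extrema of $X$ gives $|X|\le2$. Number the zeros $s_j$ so that $s_0=0$ and $X'(0)>0$. A point is *far* if its distance from the zeros is at least $\Lambda^{1/4}$.

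**Lemma 3.** *Along regular profiles with $\Lambda\to\infty$, both $X$ and $-X(s_1+\cdot)$ converge locally to fronts at one level $-m$. Here $0\le m\le m_*$ and $\Theta(m)=\lim\eta L$. Moreover $|Y|\le m_*+o(1)$, $\eta s_1\le K$, successive zeros are at least $k\Lambda$ apart, and*
$$|X'(s)|\le K\eta+K\sum_je^{-k|s-s_j|}.\tag{10}$$

*Proof.* Local limits solve $Ax+f(x)=y$ with constant $y$. By (M1), a bounded solution with $|x|\ge b$ equals $x_\pm(y)$. Hence $X=x_\pm(Y)+o(1)$ uniformly at far points, and the limits at the zeros are fronts up to sign. By Lemma 2(a), $Y(0)\to-m$ and $Y(s_1)\to m$ with the same $m$.

Since $Y$ increases on $(0,s_1)$, we have $m\ge0$. At far points $dY/dt=x_\pm(Y)+a+o(1)$, and near the zeros $Y$ changes by $o(1)$. On the upper branch $dY/dt\ge a$. On the lower branch the limiting flow carries $Y$ monotonically towards $-m_*$. This gives $m\le m_*$ and the bounds on $Y$ and $\eta s_1$. It also shows that $\eta s_1$ and $\eta(L-s_1)$ tend to the two parts of the integral (8).

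If $m>0$, both parts are positive, which gives the separation of the zeros. If $m=0$, then $X\to\pm\sqrt3$ at far points, and the mean $-a$ forces $s_1/L\to(1-a/\sqrt3)/2$.

Finally, $AX'+f'(X)X'=\eta(X+a)$. For small $k$ and large $K$, the right side of (10) dominates $|X'|$ on $\{|X|\le b\}$ and is a supersolution elsewhere. Now use (M1). ∎

**Lemma 4.** *For large $\Lambda$, a regular profile is nondegenerate: the linearization of (2) in $(X,Y,d)$, at fixed $L$ and with $X(0)=0$, has trivial kernel. If also $C\tau\ge k$, the cycle is stable.*

*Proof.* Take counterexamples with $\Lambda\to\infty$, and put $V=\max(X^2,b^2)-1$. Call a bounded error *negligible* if it tends to zero uniformly at far points. Its averages over intervals of length $\Lambda$ then tend to zero.

*Step 1: eigenvalues with $|\rho|\ge1$ have $\mu\to0$.* By Lemma 1, $\tilde\mu$ and $\nu$ converge. Suppose $\lim\tilde\mu\ne0$, and normalize $\sup(|P|+|Q|)=1$.

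If $\lim\lambda>0$, then $|Q|\le\eta/\lambda\to0$. Otherwise local limits of $Q$ are constant. By (M1), (M3) and (M4), the error $e=P+Q/(\tilde\mu+\nu+V)$ is then negligible. Since $\operatorname{Re}(\tilde\mu+\nu+V)^{-1}\ge k$, Eq. (6) gives
$$|Q(s)|\le\eta\int_{-\infty}^s\exp[-k\eta(s-s')]\,|e(s')|\,ds'\to0$$
uniformly. So $Q\to0$ in both cases. All local limits of $P$ then vanish, by Lemma 2(b) near the zeros and by (M1) and (M3) elsewhere. This contradicts the normalization.

Hence $\tilde\mu\to0$. This implies $C\lambda\ell\to0$ and $\mu\to0$. If $C\tau\ge k$, then $C\eta\Lambda\ge k$, and so $\rho-1=o(\eta\Lambda)$.

Both assertions now reduce to one claim. If $\mu\to0$, $\operatorname{Re}\mu\ge0$, $\rho-1=o(\eta\Lambda)$ and $\vartheta$ is bounded, then (5) with $p(0)=0$ forces $(p,q,\gamma)=0$.

*Step 2: separating the shifts of the jumps.* Suppose the claim fails. Put
$$\alpha_j=\frac{p(s_j)}{X'(s_j)},\qquad(p_j,q_j)=(p,q)-\alpha_j(X',Y'),\qquad\alpha=\alpha_1 .$$
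Then $\alpha_0=0$ and $\alpha_{j+2}=\rho^2\alpha_j+\vartheta\gamma$. The pair $(p_j,q_j)$ solves the differential equations in (5) with $\gamma+\mu\alpha_j$ in place of $\gamma$.

Let $\bar s_j=(s_j+s_{j+1})/2$, and define $(r,R)=(p_j,q_j)$ on the cell $(\bar s_{j-1},\bar s_j)$. Then $(r,R)(s+L)=\rho^2(r,R)(s)$. Normalize by
$$\sup_{[0,L]}(|r|+|R|)+|\gamma|+|\mu\alpha|+|\alpha|/\Lambda=1.\tag{11}$$

By (10), $\Lambda|X'|\le K$ within distance $k\Lambda$ of the midpoints. Also $\Lambda|Y'|\le K$. So for each fixed $j$, the pair $(p_j,q_j)$ is bounded within distance $k\Lambda$ of its cell, and is $O(\Lambda e^{K|s|/L})$ beyond. Thus (M4) applies around any point of the cell, and local limits of $q_j$ are constant.

At far points (M1) shows that $r+R/V$ is negligible. At the two zeros, Lemma 2(c) gives constants $\kappa_0,\kappa_1>0$ with
$$R(s_0)=-\kappa_0\gamma+o(1),\qquad R(s_1)=\kappa_1(\gamma+\mu\alpha)+o(1).\tag{12}$$
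The signs differ because $X$ decreases at $s_1$.

*Step 3: the inhibitor restores the spike width.* Inside the cells, $R'=-\eta R/V+\eta e$ with $e$ negligible. At $\bar s_j$, $R$ jumps by $-\eta(\alpha_{j+1}-\alpha_j)(X(\bar s_j)+a)$.

For even $j$ we have $\alpha_{j+1}-\alpha_j=\alpha+o(\Lambda)$ and $X(\bar s_j)+a\ge a$. For odd $j$ we have $\alpha_{j+1}-\alpha_j=-\alpha+o(\Lambda)$ and $X(\bar s_j)+a\le o(1)$, since $Y\ge-m_*-o(1)$. In both cases the jump is
$$-\eta\alpha\,|X(\bar s_j)+a|+o(\eta\Lambda).$$

Let $E(s,s')=\exp(-\eta\int_{s'}^sV^{-1})$. The quantity $1-E(L,0)$ lies between $k\eta\Lambda$ and $K\eta\Lambda$. Apply variation of constants on $(s-L,s)$ and use $R(s-L)=\rho^{-2}R(s)$. The terms from $e$ and from $\rho-1$ are $o(\eta\Lambda)$, so
$$R(s)=-\frac\alpha\Lambda\,g(s)+o(1),\qquad g(s)=\frac{\eta\Lambda}{1-E(L,0)}\sum_{s-L<\bar s_j<s}E(s,\bar s_j)\,|X(\bar s_j)+a| .$$
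Here $0\le g\le K$, and $g(s_1)\ge k$ because $\eta s_1\le K$. Eliminating $\gamma$ from (12) yields
$$\alpha\Big[\mu+\frac1\Lambda\Big(\frac{g(s_0)}{\kappa_0}+\frac{g(s_1)}{\kappa_1}\Big)\Big]\to0 .$$

Since $\operatorname{Re}\mu\ge0$, both $\mu\alpha$ and $\alpha/\Lambda$ tend to zero. Hence $R\to0$, and $\gamma\to0$ by (12). Near $s_j$, the limit of $r$ is a multiple of $\varphi'$ by Lemma 2(b), and it vanishes because $r(s_j)=0$. Away from the zeros it vanishes by (M1). This contradicts (11). ∎

*Proof of Theorem 1.* We may assume $C_0\le1$. Let $\mathcal P$ be the set of $(C,\eta,L)$ with $\Lambda\ge\Lambda_0$ and
$$C\ge1\qquad\text{or}\qquad C\ge C_0,\ \ \eta L\ge2\tau_0 .$$
It is path connected, as one sees by first increasing $C$.

By Lemma 3 and (9), the pairs $(C,-m)$ that can arise in $\mathcal P$ as $\Lambda\to\infty$ lie in a compact set of the kind in Lemma 2(d). This set does not depend on $c_0$ or $\sigma$, and we include $(\infty,0)$ in it. Choose these constants so that all its fronts have $|c|\le c_0-1$ and $\varphi'\ge2\sigma$ on $\{|\varphi|\le b\}$.

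For large $\Lambda_0$, Lemma 3 shows that every regular profile over $\mathcal P$ satisfies the defining inequalities strictly, with $|X'|>\sigma$ on $\{|X|\le b\}$. By Lemma 4 it is nondegenerate. After rescaling the period to $1$, Eq. (2) with $X(0)=0$ is a $C^1$ problem from $(H^1)^2\times\mathbb R$ to $(L^2)^2\times\mathbb R$, of Fredholm index zero. So regular profiles continue locally as regular profiles. Over compact parameter sets they form a compact set. They therefore continue along every path in $\mathcal P$.

A starting point comes from Lemmas 5 and 6 below, whose proofs are independent of the foregoing. On the branch $\Gamma_s$ defined there, $y\to0$ as $L\to\infty$. The orbit therefore approaches the heteroclinic loop $\pm\sqrt3\tanh(s/\sqrt2)$. Its mean $-a$ keeps the zeros at distances proportional to $L$. For one large $L$ and small $h,\eta$, the perturbed profile is thus regular.

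Now fix $C$ and $\eta$, with $\eta$ small, and let $L$ increase from $2\tau_0/\eta$. The delay $\eta(L/2-d)$ varies continuously and takes every value $\tau\ge\tau_0$. Lemma 4 gives stability and Lemma 3 the limiting loop. Also $\delta=\eta d=(\epsilon/C)(1+ch/2)$.

For the converse, regular cycles with $\epsilon\to0$, for any choice of the constants in the definition, would give a front at level $-m$ with $\Theta(m)=2\tau$. Lemma 2(d) and (9) exclude this. ∎

### The saddle-node bifurcation

Finally we consider the birth of the cycle at strong coupling. Let $\wp$ be the Weierstrass function with periods $1$ and $i\beta/\pi$, and put
$$Z(u)=\pi\cot\pi u+4\pi\sum_{n\ge1}\frac{\sin2\pi nu}{e^{2n\beta}-1},\qquad\Sigma_j=\sum_{n\ge1}\frac{n^j}{\sinh^2n\beta}.$$
We shall see that the equations
$$L_*^2=6\wp(u)=10\pi^2\,\Sigma_4/\Sigma_2,\qquad aL_*=\sqrt6\,Z(u)\tag{13}$$
have exactly one solution with $L_*>0$, $\beta>0$ and $0<u<1/2$.

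**Theorem 2.** *There is $K=K(a)$ such that, for all $\epsilon>0$ and $C\ge K\max(1,\epsilon^2)$, system (1) has a $C^2$ arc of antiphase cycles along which $\tau$ has a nondegenerate minimum*
$$\tau_c=\big(L_*+o(1)\big)\frac{\epsilon}{\sqrt{8C}}\qquad\text{as }\ C/\max(1,\epsilon^2)\to\infty .$$

*(a) If $C\epsilon^2\ge K$, one of the two cycles born at $\tau_c$ is stable, and the other has exactly one multiplier outside the unit circle. The system is bistable for every $\tau>\tau_c$.*

*(b) If $C\epsilon^2\le1/K$, both cycles are unstable near the fold.*

At $h=\eta=c=0$, the profile problem becomes
$$X''+f(X)=y,\qquad\langle X\rangle=-a,\tag{14}$$
with constant $y$, where $\langle\cdot\rangle$ is the mean over a period. This is the stationary Cahn-Hilliard problem. Its solutions were counted in Ref. [14], and by elliptic integrals in Ref. [15]. We derive the fold together with the spectral facts we need. Let $\mathcal L=\partial_s^2+f'(X)$ on $L$-periodic functions, and let $\mathcal L_0$ be its compression to functions of mean zero.

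**Lemma 5.** *Problem (14) has a smooth curve $\Gamma$ of even solutions. On it $L$ has a single critical point, a nondegenerate minimum $L_*$, and $L\to\infty$ on both halves $\Gamma_s$ and $\Gamma_u$. On $\Gamma_s$, $y\to0$ as $L\to\infty$.*

*The operator $\mathcal L$ has exactly one positive eigenvalue. Apart from the zero eigenvalue of $X'$, at most one eigenvalue of $\mathcal L_0$ is nonnegative. There is none on $\Gamma_s$ and a positive one on $\Gamma_u$. At the fold it is zero, and its even eigenfunction $\psi$ has $\langle X''\psi\rangle\ne0$.*

*Proof. Explicit solutions.* We use the classical formulas [16] $Z_u=-\wp-g_1$ and $Z(u+i\beta/\pi)=Z(u)-2\pi i$, with
$$g_1=\frac{\pi^2}3-8\pi^2\sum\frac n{e^{2n\beta}-1},\qquad g_2=\frac{4\pi^4}3+320\pi^4\sum\frac{n^3}{e^{2n\beta}-1}.$$
Here $g_2,g_3$ are the invariants of $\wp$. The series show that $e_1=\wp(1/2)$ has negative derivative in $\beta$ and falls from $\infty$ to $2\pi^2/3$.

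Fix $L>2\pi$ and define $\beta_0$ by $6e_1=L^2$. For $\beta\ge\beta_0$, define $u\in(0,1/2]$ by $6\wp(u)=L^2$. Comparing Laurent expansions shows that the elliptic function $w(z)=Z(z+u)-Z(z)-Z(u)$ satisfies $w''=2w^3-6\wp(u)w+2\wp_u(u)$. Hence
$$X(s)=\frac{\sqrt6}L\,w\Big(\frac sL-\frac u2+\frac{i\beta}{2\pi}\Big)=-M+\frac{4\sqrt6\,\pi}L\sum_{n\ge1}\frac{\sin\pi nu}{\sinh n\beta}\cos\frac{2\pi ns}L$$
solves $X''+f(X)=y$ and has minimal period $L$, where
$$M=\sqrt6\,Z(u)/L,\qquad y=2\sqrt6\,\wp_u(u)/L^3 .$$
At $\beta_0$ we have $M=y=0$. As $\beta\to\infty$, $M\to M_\infty=(1-4\pi^2/L^2)^{1/2}<1$ and $y\to-f(M_\infty)$.

At fixed $L$, the $\beta$-derivative of $\wp_u^2=4\wp^3-g_2\wp-g_3$ is $-g_2'\wp-g_3'$. This expression increases with $\wp$ and equals $-(12e_1^2-g_2)e_1'>0$ at $\wp=e_1$. Thus $y_\beta<0$ for $\beta>\beta_0$.

The derivative $M_\beta$ at fixed $L$ has the sign of the Jacobian $J=Z_u\wp_\beta-\wp_uZ_\beta$. The quasi-periodicity of $Z$ shows that $J$ is elliptic in $u$. Using $Z=u^{-1}-g_1u-g_2u^3/60+\dots$, its Laurent expansion gives
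$$J=-2g_1'\wp-\frac{g_2'}{12}=\frac{4\pi^2}3\,\Sigma_2\Big(10\pi^2\frac{\Sigma_4}{\Sigma_2}-L^2\Big).$$
Both $n^2$ and $n\coth n\beta$ increase with $n$. By Chebyshev's sum inequality, $\Sigma_4/\Sigma_2$ therefore has negative derivative, and it falls from $\infty$ to $1$. So for $L>\sqrt{10}\,\pi$, $M$ has exactly one critical point in $\beta$, a nondegenerate maximum $M_{\max}(L)$.

*Spectrum.* On odd functions $\mathcal L\le0$ with kernel $X'$, since $X'$ has no zero in $(0,L/2)$. The top eigenvalue, whose eigenfunction is even, is therefore positive.

An even kernel element would change sign exactly once in $(0,L/2)$, at a point $\hat s$, by Sturm separation from $X'$. For $\beta>\beta_0$ it would be orthogonal to $\mathcal LX_\beta=y_\beta\neq0$ and to $\mathcal LX=y-\frac23X^3$. It would then be orthogonal to $X^3-X(\hat s)^3$, which is impossible.

At $\beta_0$ we have $X(s+L/2)=-X(s)$, so the second even eigenfunction has the sign of $X$. Pairing it with $\mathcal LX=-\frac23X^3$ shows that its eigenvalue is negative. By continuity this holds for all $\beta\ge\beta_0$.

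By interlacing, $\mathcal L_0$ has at most one nonnegative eigenvalue on even functions. It is a root of $\langle(\mathcal L-\mu)^{-1}1\rangle$, which increases to $+\infty$ between $\mu=0$ and the top eigenvalue. At $\mu=0$ this function equals $-M_\beta/y_\beta$. So there is no such eigenvalue if $M_\beta>0$, it is zero if $M_\beta=0$, and it is positive if $M_\beta<0$.

*Transversality.* Where $M_\beta=0$, put $\psi=X_\beta/y_\beta$. Then $\mathcal L\psi=1$ and $\langle\psi\rangle=0$. Multiplying by $X'$, integrating, and averaging to find the constant gives
$$X'\psi'-X''\psi=X+M-2\langle X''\psi\rangle .$$
If $\langle X''\psi\rangle=0$, this makes $\psi$ positive at both the maximum and the minimum of $X$. These points lie in different components of $\{\psi>0\}$, because $\psi$ is even with mean zero. Restricting $\psi$ to the two components gives disjointly supported test functions with $\int\psi_i\mathcal L\psi_i=\int\psi_i>0$. Then $\mathcal L$ would have two positive eigenvalues. Hence $\langle X''\psi\rangle\ne0$.

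Differentiating in $L$ at fixed $s/L$ and $\beta$ gives $\mathcal LX_L=y_L+2X''/L$. Pairing with $\psi$ yields $M_{\max}'=-2\langle X''\psi\rangle/L\ne0$.

*The curve $M=a$.* As $L\downarrow\sqrt{10}\,\pi$, $M_{\max}\to\sqrt{3/5}<a$. Now fix $y_0\in(-m_*,0)$. For large $L$ the family contains a solution with $y=y_0$. As $L\to\infty$ it approaches the homoclinic loop to $x_-(y_0)$, so its $M$ tends to $|x_-(y_0)|>a$.

Thus $M_{\max}'>0$, and $M_{\max}=a$ at exactly one $L_*$, given by (13). For $L>L_*$ the equation $M=a$ has two roots. They form $\Gamma_s$, where $M_\beta>0$, and $\Gamma_u$, where $M_\beta<0$. For large $L$ the first root has $y_0<y<0$. Since $y_0$ is arbitrary, $y\to0$ on $\Gamma_s$. ∎

**Lemma 6.** *For small $h$ and $\eta$, every compact arc of $\Gamma$ persists as a $C^2$-close arc of periodic solutions of (2). Up to translation, its tangent spans the first variations of the profile with $d$ and $L$ free.*

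*Proof.* Write (2) as
$$X=(1-A)^{-1}\big[X+f(X)-y-\eta\,\partial_s^{-1}(X+a)\big],\qquad\langle X\rangle=-a,$$
where $\partial_s^{-1}$ is the antiderivative of mean zero. The unknowns are $(X,y,c,L)$, with the phase condition $\langle X\sin(2\pi s/L)\rangle=0$.

At $h=\eta=0$, the derivative is equivalent to $\mathcal L\dot X-\dot y+\dot cX'-2\dot LX''/L$ with $\langle\dot X\rangle=0$. An element of its cokernel lies in $\ker\mathcal L_0$ and is orthogonal to $X'$ and $X''$. By Lemma 5 it is zero. So the derivative is onto, with one-dimensional kernel.

After rescaling the period to $1$, $(1-A)^{-1}$ is the Fourier multiplier $1/(1-\hat A(2\pi n/L))$. By (3), the first derivatives of $\hat A$ in $(c,L)$ are $O(|1-\hat A|)$. Its second derivatives are $O(n^2)$. So the multiplier and its first derivatives are $O(1/|n|)$, and its second derivatives are $O(1)$, uniformly in $h$. All of them converge for each $n$ as $h\to0$.

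The equation therefore converges in $C^1$ on each Sobolev space $H^j$, $j\ge1$, and in $C^2$ as a map $H^{j+1}\to H^j$. The implicit function theorem gives an arc that is $C^1$-close in each $H^j$. Differentiating the equation for its tangent once more, in the lower space, gives $C^2$ closeness. ∎

*Proof of Theorem 2.* Take $\Lambda_0>L_*$ as in the proof of Theorem 1 with $C_0=\tau_0=1$, and so large that Lemma 4 gives stability for $C\tau\ge1$. Apply Lemma 6 to the arc $L\le\Lambda_0+1$. Since $\ell=L/2-h-ch^2/2$ is $C^2$-close to $L/2$, it has a single critical point, a nondegenerate minimum $L_*/2+o(1)$. This gives $\tau_c$.

By Lemma 1, eigenvalues with $|\rho|\ge1$ have bounded $\mu$, because (7) gives $\mu-\tilde\mu=O(C\lambda d)\to0$. For bounded $\mu$, use (6) with the complex exponent $\lambda=-2L^{-1}\log(1-\mu/C)$, so that $P$ and $Q$ are periodic. Then $\tilde\mu\to\mu$, $\nu\to0$, and $Q-\langle Q\rangle=O(\eta\|P\|)$. The problem becomes
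$$\mathcal LP-\langle Q\rangle=\mu P,\qquad C\tau\,\langle P\rangle=(1+o(1))\,\mu\langle Q\rangle .\tag{15}$$
The first equation holds up to an error that vanishes in operator norm on $L^2\times\mathbb C$ once $(1-A)^{-1}$ is applied, by (3).

This is a holomorphic Fredholm family in $\mu$. Its multiplicities agree with those of $\Pi$, since differentiating $e^{\lambda s}(P,Q)$ in $\mu$ identifies the Jordan chains. We use the operator Rouché theorem [17]: if such a family is invertible on a contour, small holomorphic perturbations preserve the total multiplicity inside. Note that $C\tau=\ell\epsilon\sqrt{C/2}$.

(b) For $C\tau=0$, the positive eigenvalue of $\mathcal L$ is a simple root of (15), with $\langle Q\rangle=0$. For small $C\tau$ it persists as a real root $\mu>0$, which gives $\rho>1$.

(a) As $C\tau\to\infty$, problem (15) tends to $\mathcal L_0P=\mu P$. Roots with $\operatorname{Re}\mu<0$ have $|\rho|<1$. Away from the fold, Lemma 5 therefore gives stability on $\Gamma_s$ and exactly one unstable multiplier on $\Gamma_u$.

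Near the fold, two roots are close to zero and all others are stable. One is the trivial root, so the other, $\mu_1$, is real and continuous along the arc. If $\mu_1=0$, then (5) has a solution other than a translation with $\rho=1$ and $\vartheta=2/C$. This is a first variation with $\dot L=2\dot d$, that is, $\dot\ell=0$. By Lemma 6 this can happen only at the fold. Hence $\mu_1$ changes sign exactly there.

The stable half of the arc covers $\tau_c<\tau\le\eta\Lambda_0/2$. The regular profiles with $L\ge\Lambda_0$ cover all larger delays. They have $C\tau\ge1$, so they are stable by Lemma 4. ∎

## 5. Conclusion

We have proved that delayed coupling makes two excitable FitzHugh-Nagumo units bistable. For small $\epsilon$, regular antiphase spiking occurs exactly when $C>C_*$ and $\tau>\tau_*(C)$, and it is stable. This boundary is the point at which a jump in one unit can no longer trigger the same jump in the other. For fixed $\epsilon$ and strong coupling, the cycle is born in a saddle-node bifurcation at a delay proportional to $\epsilon/\sqrt C$. The nearly constant minimal delay seen in Ref. [3] therefore does not persist as $C\to\infty$.

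The constants $\eta_0$ and $K$ come from compactness arguments, so a particular value such as $\epsilon=0.01$ is not certified. We have not excluded other kinds of attractor below the thresholds. Nor have we identified the bifurcation at which the cycle gains stability when $C\epsilon^2$ is small.

## References

[1] R. FitzHugh, Biophys. J. **1**, 445 (1961).

[2] J. Nagumo, S. Arimoto, and S. Yoshizawa, Proc. IRE **50**, 2061 (1962).

[3] M. A. Dahlem, G. Hiller, A. Panchuk, and E. Schöll, Int. J. Bifurcation Chaos **19**, 745 (2009); arXiv:0803.2352.

[4] E. Schöll, G. Hiller, P. Hövel, and M. A. Dahlem, Phil. Trans. R. Soc. A **367**, 1079 (2009).

[5] A. Panchuk, M. A. Dahlem, and E. Schöll, arXiv:0911.2071 (2009).

[6] L. Weicker, T. Erneux, L. Keuninckx, and J. Danckaert, Phys. Rev. E **89**, 012908 (2014).

[7] S. Yanchuk, S. Ruschel, J. Sieber, and M. Wolfrum, Phys. Rev. Lett. **123**, 053901 (2019).

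[8] C. R. Laing and B. Krauskopf, Proc. R. Soc. A **481**, 20240897 (2025).

[9] H. J. Hupkes and B. Sandstede, SIAM J. Appl. Dyn. Syst. **9**, 827 (2010); Trans. Amer. Math. Soc. **365**, 251 (2013).

[10] J. K. Hale and S. M. Verduyn Lunel, *Introduction to Functional Differential Equations* (Springer, New York, 1993), Ch. 10.

[11] J. P. Keener, SIAM J. Appl. Math. **47**, 556 (1987).

[12] J. Mallet-Paret, J. Dynam. Differential Equations **11**, 49 (1999).

[13] H. Berestycki and L. Nirenberg, Bol. Soc. Brasil. Mat. **22**, 1 (1991).

[14] M. Grinfeld and A. Novick-Cohen, Proc. Roy. Soc. Edinburgh A **125**, 351 (1995).

[15] S. Kosugi, Y. Morita, and S. Yotsutani, Discrete Contin. Dyn. Syst. **19**, 609 (2007).

[16] E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed. (Cambridge University Press, 1927), Chs. 20–21.

[17] I. C. Gohberg and E. I. Sigal, Math. USSR Sbornik **13**, 603 (1971).
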